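\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\p{\partial}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\sgn{\operatorname{sgn}}
\def\Jo{\mathfrak{J}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}
\def\ta{\tilde\alpha}
\def\tb{\tilde\beta}
\def\tg{\tilde\gamma}

\begin{document}
\begin{frontmatter}

\title{Nonextremal rotating AdS$_5$ black holes with prescribed charges in
Jordan-family gauged supergravities: Construction and mass formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonextremal AdS$_5$ black holes with two independent angular momenta and arbitrary
electric charges are constructed in the $\mathcal N=2$ gauged supergravity of every
Euclidean Jordan algebra of rank three. These theories include the $U(1)^3$ model,
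the four-charge $STU-W^2U$ model and the magic models. The fields are written
directly in terms of the conserved angular momenta and charges and one further
parameter. For any angular momenta and charges, the family is proved to contain
exactly one nonextremal black hole of each mass above a threshold, and none below it.
Every exterior is smooth and free of closed causal curves. The mass, as a function of
entropy, angular momenta and charges, is the minimum of an elementary function of
one variable. The first law and the BPS bound follow from this formula. All field
equations are verified analytically.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In the AdS/CFT correspondence, a rotating charged black hole in AdS$_5$ describes an
ensemble of gauge theory states with given energy, spins and charges. One therefore
wants to know which values of these quantities are carried by a regular black hole,
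and with what entropy. The basic setting is $U(1)^3$ gauged supergravity, a
truncation of type IIB supergravity on $S^5$. It is the first member of the family
of $\mathcal N=2$ theories defined by Jordan algebras of rank three \cite{GST}.

The rotating solutions of the $U(1)^3$ theory were found in stages. The neutral
black hole \cite{HHT} was followed by solutions with equal rotations \cite{CLP}, with
three equal charges \cite{CCLP}, and with two equal charges \cite{MP}. Wu \cite{Wu}
then obtained the six-parameter solution, and checked its field equations in the
general case at numerical values of the parameters. Its wave equation \cite{BC},
on-shell action \cite{HR}, geodesics \cite{Geo} and coupled perturbations
\cite{Zhou} have since been studied. The last two works describe it by $3\times3$
matrices.

Less is known when there are more vector multiplets. Supersymmetric black holes with
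two rotations were given in \cite{KLR}. A nonextremal four-charge solution of the
$STU-W^2U$ model was found recently, but only for equal rotations \cite{WW}, and the
case of independent rotations is left open in \cite{WZW}. That paper also excludes
closed causal curves for equal rotations; a four-dimensional analogue is proved in
\cite{ML}.

A second difficulty is already present with three charges. The conserved quantities
of \cite{Wu} are long expressions in six auxiliary parameters. To my knowledge it
has not been determined which of their values belong to regular black holes, or
whether they fix the solution. Nor do I know of a counterpart, for this solution, of
the Christodoulou--Ruffini mass formula \cite{CR,CCK}.

This Letter addresses both problems. Units with $G=g=1$ are used, where $g$ is the
gauge coupling. Theorem~1 gives a solution with two rotations and $n$ electric
charges for every Euclidean Jordan algebra $\Jo$ of rank three and dimension $n$.
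Its parameters are the conserved quantities themselves,
\begin{equation}
J_1=\frac\pi4\,\ell_1,\qquad J_2=\frac\pi4\,\ell_2,\qquad Q=\frac\pi4\,e\in\Jo,
\label{JQ}
\end{equation}
and a number $z>0$. Let $e_1,e_2,e_3$ be the eigenvalues of $e$, and put
\begin{gather}
\Pi_e(z)=\prod_{i=1}^3(z+e_i^2),\quad \Pi_\ell(z)=(z+\ell_1^2)(z+\ell_2^2),\quad
p=\ell_1\ell_2e_1e_2e_3,\nonumber\\
\cG(z)=\frac{2\sqrt{\Pi_e(z)\Pi_\ell(z)}-2p}{z},\qquad
\cF(\zeta)=\frac{\Pi_e(\zeta)+\Pi_\ell(\zeta)+2p}{\zeta}.\label{FG}
\end{gather}
Theorem~2 shows that the black hole of entropy $S$ has mass
\begin{equation}
M=\frac\pi8\,\min_{z>\zeta}\frac{\cG(z)+\cF(\zeta)}{z-\zeta},\qquad
\zeta=\frac{4S^2}{\pi^4}.\label{mass}
\end{equation}
It also shows that, for all $(J_1,J_2,Q)$, each mass above a threshold occurs
exactly once in the family.

Two ingredients are not new. The matrix form of Section~2 is essentially the
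two-matrix description of Wu's solution in the supplement of \cite{Zhou}; I include
a full proof of its field equations because everything else rests on it. Reducing
$n$ charges to three by a symmetry is familiar from ungauged supergravity \cite{CH}.
The main new step is the parametrization by conserved charges, from which the global
results follow.

\section{The three-charge solution in matrix form}

The bosonic Lagrangian of the $U(1)^3$ theory is
\begin{align}
\mathcal L={}&\sqrt{-g}\Big[R+\sum_i\Big(4h_i-\tfrac12(\p\ln h_i)^2
-\tfrac14h_i^2F_i^2\Big)\Big]\nonumber\\
&+\tfrac14\varepsilon^{\mu\nu\rho\sigma\lambda}F_{1\mu\nu}F_{2\rho\sigma}A_{3\lambda},
\label{STU}
\end{align}
where $h_1h_2h_3=1$ and $\varepsilon$ is the alternating symbol. Below, $(i,j,k)$ is
a cyclic permutation of $(1,2,3)$, and a number added to a matrix stands for that
multiple of the identity.

Choose distinct real numbers $q_i$ and set
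\[
\lambda_i=(q_i-q_j)(q_i-q_k),\qquad \cV=(q_1-q_2)(q_2-q_3)(q_3-q_1).
\]
On a three-dimensional vector space with coordinates $\sigma^i$ define
\begin{equation}
C=\diag(q_i),\qquad \eta=\sum_i\frac{(d\sigma^i)^2}{\lambda_i}.\label{Ceta}
\end{equation}
The form $\eta$ has signature $(+,+,-)$. For any real $\eta$-self-adjoint matrix $B$ let
\[
\alpha=x+B+C,\quad \beta=y-B,\quad \gamma=\alpha+\beta=\diag(H_i),\quad H_i=x+y+q_i .
\]
Write $X(x)=\det\alpha$, $Y(y)=\det\beta$ and $P=\det\gamma$, and note that
\begin{equation}
\beta-\beta\gamma^{-1}\beta=\alpha\gamma^{-1}\beta=(\alpha^{-1}+\beta^{-1})^{-1}.
\label{par}
\end{equation}

\begin{lemma}
Take $\varepsilon^{xy123}=\sgn\cV$. Wherever $X,Y,H_i>0$, the fields
\begin{gather}
ds^2=P^{1/3}\Big[\frac{dx^2}{4X}+\frac{dy^2}{4Y}
+\eta\big(d\sigma,(\beta-\beta\gamma^{-1}\beta)\,d\sigma\big)\Big],\nonumber\\
A_i=\frac{(\beta\,d\sigma)^i}{H_i},\qquad h_i=\frac{H_i}{P^{1/3}}\label{mat}
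\end{gather}
satisfy all the field equations of (\ref{STU}).
\end{lemma}

The proof is in the Appendix. To see that (\ref{mat}) contains the solution of
\cite{Wu}, take its parameters $m$, $a$, $b$ and $s_i=\sinh\delta_i$ to be generic.
Let $I$ label its coordinates $\phi_I=(t,\phi,\psi)$, and put
\begin{gather*}
x=r^2,\quad y=a^2\cos^2\theta+b^2\sin^2\theta,\quad \Sigma=x+y,\quad q_i=2ms_i^2,\\
B=\diag(y_I)=\diag(1,a^2,b^2),\qquad \eta=\sum_I d\phi_I^2/Y'(y_I).
\end{gather*}
Also let $w_{0I}=(1,a,b)$ and $w_{iI}=(1+y_Is_i^2)^{1/2}/s_i$. Then
$w_{\mu I}^2=y_I-u_\mu$, with $u_0=0$ and $u_i=-1/s_i^2$. In this notation the
solution of \cite{Wu} has $A_i=\eta(k_i,\beta\,d\phi)/H_i$ and
\begin{gather*}
\frac{ds^2}{P^{1/3}}=\frac{dx^2}{4\Delta_r}+\frac{dy^2}{4Y}
+\eta\Big(d\phi,\Big(\beta-\frac{\beta^2}\Sigma\Big)d\phi\Big)
+\sum_i\frac{q_i\,\eta(k_i,\beta\,d\phi)^2}{\lambda_i\Sigma H_i},\\
k_i^I=-2m(s_1s_2s_3)^2\Big[w_{0I}w_{iI}\prod_{L\ne I}w_{jL}w_{kL}
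-w_{jI}w_{kI}\prod_{L\ne I}w_{0L}w_{iL}\Big].
\end{gather*}
The residue theorem gives
\[
f_{\mu\nu}\equiv\sum_I\frac{w_{\mu I}^2}{Y'(y_I)}\prod_{L\ne I}w_{\nu L}^2=u_\nu-u_\mu .
\]
The product $\eta(k_i,k_j)$ is a linear combination of $f_{0k}+f_{k0}$ and
$f_{ij}+f_{ji}$, so it vanishes. In $\eta(k_i,k_i)$ the cross term drops out because
$\sum_I1/Y'(y_I)=0$. Taking residues in the other two terms gives
\[
\eta(k_i,k_i)=4m^2(s_1s_2s_3)^4u_ju_k(u_j-u_i)(u_k-u_i)
\sum_{\mu=0}^3\frac{Y(u_\mu)}{\prod_{\nu\ne\mu}(u_\mu-u_\nu)} .
\]
The sum is $1$, since $Y$ is a monic cubic, and so $\eta(k_i,k_i)=\lambda_i$. The
coordinates $\sigma^i=\eta(k_i,\phi)$ therefore bring $\eta$ to the form (\ref{Ceta})
and the Killing part of the metric to the form (\ref{mat}). Finally, $\Delta_r$ is
fixed in \cite{Wu} by the value of $\sqrt{-g}$, and by (\ref{par}) that condition is
$\Delta_r=X$.

\section{General solution}

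Let $\Jo$ be a Euclidean Jordan algebra of rank three, with product $\circ$, trace
$\tr$ and cubic norm $N$. It is either the sum of $\mathbb R$ and a spin factor, which
allows any dimension $n\ge3$, or the algebra of $3\times3$ Hermitian matrices over
$\mathbb R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$, with $n=6,9,15,27$. The
corresponding abelian gauged supergravity \cite{GST} has a $\Jo$-valued potential $A$
and a positive scalar $h\in\Jo$ with $N(h)=1$. With its AdS vacuum placed at $h=1$,
the Lagrangian is
\begin{align}
\mathcal L={}&\sqrt{-g}\Big[R+4\tr h-\tfrac12\tr(\p_\mu h\circ U_h^{-1}\p^\mu h)
-\tfrac14\tr(F_{\mu\nu}\circ U_hF^{\mu\nu})\Big]\nonumber\\
&+\tfrac1{24}\varepsilon^{\mu\nu\rho\sigma\lambda}N(F_{\mu\nu},F_{\rho\sigma},A_\lambda).
\label{LJ}
\end{align}
Here $U_hF=2h\circ(h\circ F)-h^2\circ F$, and the symmetric trilinear form is
normalized by $N(a,a,a)=6N(a)$. The choice $\Jo=\mathbb R^3$ gives (\ref{STU}), and
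$\Jo=\mathbb R\oplus\mathrm{Sym}_2(\mathbb R)$ gives the $STU-W^2U$ model.

Two standard facts are needed \cite{FK}. Every $e\in\Jo$ can be written as
$\sum_ie_ic_i$, with real $e_i$ and orthogonal primitive idempotents $c_i$ whose sum
is $1$. The maps $U_{1-2c_i}$ are automorphisms of $\Jo$, and their common fixed space
is the span of the $c_i$. As usual, $N(e)=e_1e_2e_3$ and $e^\#=\sum_ie_je_kc_i$.

Now fix $z>0$, $\ell_1,\ell_2\in\mathbb R$ and $e\in\Jo$. Define the constants
\begin{gather*}
\rho_e=\sqrt{\Pi_e(z)},\quad \rho_\ell=\sqrt{\Pi_\ell(z)},\quad
W=\rho_e+\rho_\ell,\quad \kappa=N(e)+\ell_1\ell_2,\\
\chi_1=\frac{\rho_\ell}{z+\ell_1^2},\qquad
\chi_2=\frac{\rho_\ell}{z+\ell_2^2}=\frac1{\chi_1},\qquad
q=-\rho_e\,(z+e^2)^{-1}\in\Jo .
\end{gather*}
A prime on $\rho_e$, $\rho_\ell$ or $W$ means $d/dz$. Let $\eta=\diag(1,-z,z)$ and
\begin{equation}
B=\begin{pmatrix}0&0&0\\0&\frac{\rho_\ell}z-2\rho_\ell'&\frac{\ell_1\ell_2}z\\[2pt]
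0&-\frac{\ell_1\ell_2}z&-\frac{\rho_\ell}z\end{pmatrix},\qquad
C=\begin{pmatrix}0&-z&0\\1&\frac{\rho_e}z-2\rho_e'&\frac{N(e)}z\\[2pt]
0&-\frac{N(e)}z&-\frac{\rho_e}z\end{pmatrix}.\label{BC}
\end{equation}
Both matrices are $\eta$-self-adjoint. The radial function $X=\det(x+B+C)$ is
\begin{equation}
X=xD+zx-W,\qquad
D(x)=\Big(x+\frac Wz-2W'\Big)\Big(x-\frac Wz\Big)+\frac{\kappa^2}{z^2}.\label{X}
\end{equation}
On $S^3$, with $0\le\theta\le\pi/2$ and $\phi_1,\phi_2$ of period $2\pi$, put
\begin{gather*}
\Delta=\chi_1\cos^2\theta+\chi_2\sin^2\theta,\qquad
\omega_1=\ell_1\sin^2\theta\,d\phi_1+\ell_2\cos^2\theta\,d\phi_2,\\
\omega_2=\chi_2\ell_2\sin^2\theta\,d\phi_1+\chi_1\ell_1\cos^2\theta\,d\phi_2,\qquad
K=\Big(-\Delta\,dt,\,-\frac{\omega_1}z,\,\frac{\omega_2}z\Big)^T,\\
ds_0^2=-\Delta\,dt^2+\frac{d\theta^2}\Delta+\frac{\sin^2\theta}{\chi_1}\,d\phi_1^2
+\frac{\cos^2\theta}{\chi_2}\,d\phi_2^2 .
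\end{gather*}
The substitution $\sin^2\hat\theta=\sin^2\theta/(\chi_1\Delta)$ shows that
$ds_0^2=\Delta(-dt^2+d\Omega_3^2)$.

\begin{theorem}
Let $H=x-\Delta+q\in\Jo$, $P=N(H)$ and $\varepsilon^{tx\theta\phi_1\phi_2}=-1$. For all
values of the $n+3$ parameters $(z,\ell_1,\ell_2,e)$, the fields
\begin{gather}
ds^2=P^{1/3}\Big[\frac{dx^2}{4X}+ds_0^2-K^T\eta\,(x-\Delta+C)^{-1}K\Big],\nonumber\\
A=H^{-1}\circ\Big[e\,\Delta\,dt+\frac{(q\circ e)\,\omega_1+e^\#\omega_2}{z}\Big],
\qquad h=\frac H{P^{1/3}}\label{sol}
\end{gather}
solve the field equations of (\ref{LJ}) wherever $X$ and $H$ are positive.
\end{theorem}

\begin{proof}
The fields $A$ and $h$ lie in the span of the idempotents $c_i$ of $e$. This span is
the fixed space of a finite group of symmetries of (\ref{LJ}), so the equations for
the remaining components hold identically. On the span, (\ref{LJ}) reduces to
(\ref{STU}). By continuity in the parameters, one may assume that the $e_i^2$ are
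distinct and that $\tau=\chi_1-\chi_2\ne0$.

With $r_i=z+e_i^2$ one has
\[
q_i=-\frac{\rho_e}{r_i},\quad q_i^2=\frac{r_jr_k}{r_i},\quad
2\rho_e'=-\sum_iq_i,\quad \lambda_i=\frac{(r_i-r_j)(r_i-r_k)}{r_i}.
\]
Substitution shows that the rows $\sigma^i=(-e_i,\,-q_ie_i,\,e_je_k)$ obey
\[
\sigma^iC=q_i\sigma^i,\qquad
\eta^{-1}(\sigma^i,\sigma^i)=e_i^2+\frac{e_j^2e_k^2-q_i^2e_i^2}z=\lambda_i .
\]
They are mutually orthogonal because $C$ is self-adjoint. Used as linear coordinates,
they put $C$ and $\eta$ in the form (\ref{Ceta}).

Likewise, $2\rho_\ell'=\chi_1+\chi_2$, and the rows
\begin{equation}
t=(1,0,0),\qquad \phi_1=(0,\chi_1\ell_1,\ell_2),\qquad \phi_2=(0,\chi_2\ell_2,\ell_1)
\label{rows}
\end{equation}
are left eigenvectors of $B$. In these coordinates
\begin{equation}
B=\diag(0,-\chi_1,-\chi_2),\qquad
\eta=dt^2+\frac{d\phi_1^2}{\tau\chi_1}-\frac{d\phi_2^2}{\tau\chi_2}.\label{Beta}
\end{equation}
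Set $y=-\Delta$, so that $y+\chi_1=\tau\sin^2\theta$ and $y+\chi_2=-\tau\cos^2\theta$.
Then $dy^2/4Y+\eta(d\sigma,\beta\,d\sigma)=ds_0^2$, and $\beta\,d\sigma$ has
components $K$ in the basis used in (\ref{BC}). Thus (\ref{mat}) becomes (\ref{sol}).

The rows $\sigma^i$ have determinant $z\cV$, the rows (\ref{rows}) have determinant
$-z\tau$, and $dy=\tau\sin2\theta\,d\theta$. The orientation required by Lemma~1 is
therefore the stated one for either sign of $\cV$ and of $\tau$.
\end{proof}

Since $X(0)=-W<0$, the largest root $x_+$ of $X$ is positive. Define
\begin{equation}
\zeta=-D(x_+)=z-\frac W{x_+}<z.\label{zeta}
\end{equation}
I call (\ref{sol}) a \emph{nonextremal black hole} if $\zeta>0$ and $X'(x_+)>0$. By
(\ref{ST}) below, these conditions say that the area and the temperature are positive.
No further restriction is needed.

\begin{proposition}
For every nonextremal black hole (\ref{sol}), the region $x>x_+$ is smooth,
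asymptotically AdS$_5$ and stably causal. It is bounded by a regular Killing horizon
with sections $S^3$.
\end{proposition}

\begin{proof}
One has $x\ge x_+>W/z$, $\Delta\le\rho_\ell/z$ and $-q_i\le\rho_e/z$. Hence $H$ is
positive on and outside the horizon. The objects $\Delta$, $\omega_1$, $\omega_2$
and $ds_0^2$ are smooth on $\mathbb R\times S^3$, and $ds^2\to dx^2/4x^2+x\,ds_0^2$ at
large $x$. The identities used below follow from (\ref{par}) for generic parameters,
and by continuity for all. First,
\begin{equation}
\sqrt{-g}=\tfrac12P^{1/3}\sin\theta\cos\theta,\qquad
g^{tt}=-\frac{X-\Delta D}{P^{1/3}\Delta X}.\label{gtt}
\end{equation}
So the metric is nondegenerate, also on the axes, and it is Lorentzian throughout
because it is so at infinity. Moreover,
\[
X-\Delta D=\Big(1-\frac\Delta x\Big)X+\Delta\Big(z-\frac Wx\Big)>0 .
\]
Thus $g^{tt}<0$ and $t$ is a time function.

The kernel of $\alpha(x_+)$ is spanned by
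\begin{equation}
\xi=\Big(1,\ \frac{x_+}z,\ \frac\kappa{z\zeta}\Big)^T,\label{xi}
\end{equation}
which defines a Killing vector through (\ref{rows}). The adjugate of $\alpha(x_+)$ is
$X'(x_+)$ times the projector on $\xi$. Its first diagonal entry is $D(x_+)$, so
$\eta(\xi,\xi)=-X'(x_+)/\zeta$. From $\alpha\xi=(x-x_+)\xi$ one finds
\begin{gather*}
g(\xi,\cdot)=(x-x_+)P^{1/3}\eta(\xi,\gamma^{-1}K),\qquad
A_i(\xi)=\sigma^i(\xi)+O(x-x_+),\\
g(\xi,\xi)=(x-x_+)P^{1/3}\eta(\xi,\xi)+O\big((x-x_+)^2\big).
\end{gather*}
Use corotating angles and $R^2=(x-x_+)/X'(x_+)$. The $(R,t)$ part of the metric is
then $P^{1/3}[dR^2-X'(x_+)^2R^2dt^2/\zeta]$, with corrections of relative order $R^2$.
The mixed terms are multiples of $R^2dt$, and all coefficients are smooth in $R^2$.
Kruskal coordinates extend the metric through $R=0$. They also extend $A$, once a
constant multiple of $dt$ is subtracted.
\end{proof}

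The choice $z>0$, with positive square roots, loses none of Wu's black holes.

\begin{proposition}
Take a solution of \cite{Wu} with generic parameters and $a^2,b^2<1$. Suppose that the
largest root of $X$ is a nondegenerate Killing horizon on which all $H_i>0$. Then the
solution is of the form (\ref{sol}).
\end{proposition}

\begin{proof}
The fields (\ref{mat}) are unchanged when constants added to $B$ and $C$ are absorbed
in $x$ and $y$, and when $x,y,B,C$ are rescaled together. One can therefore arrange
(\ref{Beta}) with $\chi_1,\chi_2>0$, $\chi_1\chi_2=1$ and $\eta(\p_t,C\p_t)=0$. Define
$\ell_1$, $\ell_2$, $z$ and $e_i$ by
\[
v\equiv C\p_t=\chi_1\ell_1\p_{\phi_1}+\chi_2\ell_2\p_{\phi_2},\qquad
z=-\eta(v,v),\qquad e_i=-\sigma^i(\p_t).
\]
Then $\chi_1(z+\ell_1^2)=\chi_2(z+\ell_2^2)$. Let $C_\perp$ be the
$(\phi_1,\phi_2)$ block of $C$, and write
$d(s)=\det(s-C_\perp)=(s-q_*)^2-\nu$. The $tt$ entry of the adjugate of $q_i-C$
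gives $d(q_i)=e_i^2$. Expansion along the first row gives
\begin{equation}
\det(s-C)=s\,d(s)+zs+\rho,\qquad \rho=-q_1q_2q_3.\label{char}
\end{equation}
Hence $q_i(z+e_i^2)=-\rho$. It remains to show that $z$ and $\rho$ are positive.

The horizon generator spans the kernel of $\alpha(x_+)$. It is timelike just outside,
so its $\eta$-norm is negative. On its orthogonal complement $\eta$ is positive, and
so are the eigenvalues of $\alpha(x_+)$, because $x_+$ is the largest root. The form
$\eta\alpha(x_+)$ is thus positive semidefinite. Away from the axes, $\eta\beta$ is
positive on the $(\phi_1,\phi_2)$ plane, and therefore so is $\eta\gamma$ at the
horizon. Since $\eta$ is indefinite on that plane, $d(-x_+-y)<0$, and so $\nu>0$.

Now $q_i>-x_+-y$ and $d(q_i)\ge0$ force $\hat q_i\equiv q_i-q_*>0$. Comparing
coefficients in (\ref{char}) gives
\[
q_i=-\hat q_j-\hat q_k<0,\qquad
z=\nu+\hat q_1\hat q_2+\hat q_2\hat q_3+\hat q_3\hat q_1>0 .
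\]
So $\rho=\rho_e$, and $q_i$, $\chi_1$, $\chi_2$ take the values used in Theorem~1.
Finally, $\ell_2\p_{\phi_1}+\ell_1\p_{\phi_2}$ and the vector with components
$\sigma^i=e_je_k$ both have norm $z$ and are orthogonal to $\p_t$ and $v$. They agree
after reversing $\phi_1$ if necessary. In the basis formed by $\p_t$, $v$ and this
vector, $B$ and $C$ are given by (\ref{BC}).
\end{proof}

\section{Thermodynamics}

By (\ref{gtt}), the horizon area element is $\sqrt\zeta\,\sin\theta\cos\theta$. Together
with the near-horizon metric found above, this gives
\begin{equation}
S=\frac{\pi^2}2\sqrt\zeta,\qquad T=\frac{X'(x_+)}{2\pi\sqrt\zeta}.\label{ST}
\end{equation}
The angular velocities and the electrostatic potential are the components of
(\ref{xi}) in the two sets of linear coordinates:
\begin{gather}
\Omega_1=\frac{\chi_1\ell_1x_+}z+\frac{\kappa\ell_2}{z\zeta},\qquad
\Omega_2=\frac{\chi_2\ell_2x_+}z+\frac{\kappa\ell_1}{z\zeta},\nonumber\\
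\Phi=-e-\frac{x_+}z\,q\circ e+\frac{\kappa}{z\zeta}\,e^\#.\label{pot}
\end{gather}

At infinity $h\to1$, $A\wedge F\to0$ and
$\sqrt{-g}\,F^{xt}\to2e\sin\theta\cos\theta$. The Gauss integral, divided by $16\pi$,
is therefore $Q=\pi e/4$.

For the mass and angular momenta I use the conformal definition \cite{AD,CLP06}. It
suffices to treat generic parameters. Absorb $\frac13\tr C$ in $x$, and let $C_0$ be the
traceless part of $C$. For $C_0=0$ the metric in (\ref{mat}) is that of AdS$_5$.
Restoring $C_0$ changes $X$ at relative order $x^{-2}$, and adds $f/x^2+O(x^{-3})$ to
the bracket, where $f=\eta\beta C_0\beta$. With $\varrho=x^{-1/2}$, the leading electric
Weyl tensor of the bracket is $-\frac13\p_\varrho^2(\varrho^4f^{\rm TF})
=-4\varrho^2f^{\rm TF}$, where TF means the trace-free part with respect to $ds_0^2$.
The charges are thus those of the boundary stress tensor $\mathcal T=f^{\rm TF}/4\pi$:
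\begin{gather*}
4\pi\mathcal T^t{}_t=\tfrac13\Delta\tr C+\tfrac14\tr(BC_0),\\
4\pi\mathcal T^t{}_{\phi_1}=\ell_1\sin^2\theta,\qquad
4\pi\mathcal T^t{}_{\phi_2}=\ell_2\cos^2\theta .
\end{gather*}
Integration with the measure $\sin\theta\cos\theta\,d\theta\,d\phi_1d\phi_2$ gives the
angular momenta (\ref{JQ}) and
\[
M=-\frac\pi8\big(\chi_2\,C^{\phi_1}{}_{\phi_1}+\chi_1\,C^{\phi_2}{}_{\phi_2}\big)
=\frac\pi8\big[\det(B+C)_\perp-\det B_\perp-\det C_\perp\big].
\]
Here $\perp$ denotes the lower $2\times2$ block. By (\ref{BC}), the first determinant is
$[(W^2-\kappa^2)/z]'$, and the other two have the same form. Hence
\begin{equation}
M=\frac\pi8\,\cG'(z).\label{MG}
\end{equation}
For example, take $e=0$, $\ell_2=0$, $\ell_1=2ma/\Xi^2$ and $z=4m^2/\Xi^3$, where
$\Xi=1-a^2$. Then (\ref{MG}) is the Kerr--AdS$_5$ mass $\pi m(2+\Xi)/4\Xi^2$ of
\cite{GPP}.

\begin{theorem}
Fix any $J_1$, $J_2$ and $Q\in\Jo$. Let $M(\zeta)$ be the right-hand side of
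(\ref{mass}), and let $M_0=\inf_{\zeta>0}M(\zeta)$.
\begin{enumerate}
\item[(i)] For each $\zeta>0$, the minimum in (\ref{mass}) is attained at a unique point
$z(\zeta)$.
\item[(ii)] Every nonextremal black hole (\ref{sol}) has $z=z(\zeta)$ and $M=M(\zeta)$.
\item[(iii)] The family (\ref{sol}) contains exactly one nonextremal black hole with
these charges for each $M>M_0$, and none for $M\le M_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The quotient in (\ref{mass}) tends to $+\infty$ at both ends of $(\zeta,\infty)$,
since $\cG(\zeta)+\cF(\zeta)=W(\zeta)^2/\zeta>0$ and $\cG\sim2z^{3/2}$. So a minimum
exists. Let $z>\zeta$ be any critical point, that is,
\begin{equation}
\cF(\zeta)+\cG(z)-(z-\zeta)\cG'(z)=0.\label{crit}
\end{equation}
The value of the quotient there is $\cG'(z)$. Consider the polynomial
\[
L(w)=2p+w\big[\cG(z)+(w-z)\cG'(z)\big].
\]
It is tangent to $2\sqrt{\Pi_e\Pi_\ell}$ at $w=z$, and $L(0)^2=4\Pi_e(0)\Pi_\ell(0)$.
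Therefore
\[
4\Pi_e(w)\Pi_\ell(w)-L(w)^2=4w(w-z)^2k(w)
\]
for some monic quadratic $k$. By (\ref{crit}), $L(\zeta)=-\Pi_e(\zeta)-\Pi_\ell(\zeta)$,
so $k(\zeta)\le0$. Since $L(\zeta)<0<L(z)$, there is a first zero $w_0$ of $L$ in
$(\zeta,z)$, and $k(w_0)>0$. By convexity, $k>0$ on $[w_0,\infty)$.

It follows that $L<2\sqrt{\Pi_e\Pi_\ell}$ for all $w>\zeta$ other than $z$. With
(\ref{crit}), this reads $\cG(w)+\cF(\zeta)>(w-\zeta)\cG'(z)$. Every critical point is
thus the strict global minimum. Also, $k(z)>0$ gives $\cG''(z)>0$, so $z(\zeta)$
depends smoothly on $\zeta$ and on the charges.

(ii) Regard $\zeta$ as a variable and put $x=W/(z-\zeta)$. Then
\begin{equation}
(z-\zeta)^2\,\frac{X(x)}x=\zeta\big[\cF(\zeta)+\cG(z)-(z-\zeta)\cG'(z)\big].\label{key}
\end{equation}
Indeed, $X/x=D+\zeta$, so both sides are monic cubics in $\zeta$. Both equal $\kappa^2$
at $\zeta=0$, and at $\zeta=z$ both have value $W^2$ and derivative $2WW'$. The horizon
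equation $X(x_+)=0$ is therefore (\ref{crit}). The claim follows from (i) and (\ref{MG}).

(iii) Put $\mu(\zeta)=8M(\zeta)/\pi$ and $z=z(\zeta)$. Differentiating (\ref{mass}) and
(\ref{key}) gives, at the root $x=W/(z-\zeta)$,
\begin{equation}
\mu'=\frac{\cF'+\mu}{z-\zeta},\qquad X'(x)=\zeta\mu'.\label{mu}
\end{equation}
Since $\cF''=2+2\kappa^2/\zeta^3>0$, the bracket in (\ref{key}) is convex in $\zeta>0$
at fixed $z$. If $\mu'>0$, this root is therefore the largest one. So $z(\zeta)$ gives a
nonextremal black hole of entropy $\pi^2\sqrt\zeta/2$ exactly when $\cF'+\mu>0$.

At a zero of $\cF'+\mu$ one has $\mu'=0$, and so $(\cF'+\mu)'=\cF''>0$. There is thus at
most one such zero. Call it $\zeta_0$, and set $\zeta_0=0$ if there is none. Both
$\cF'$ and $\mu=\cG'(z)$ tend to $+\infty$ with $\zeta$. The black holes therefore
correspond one-to-one to the values $\zeta>\zeta_0$. The function $M(\zeta)$ decreases on
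$(0,\zeta_0)$, and increases strictly from $M_0$ to infinity on $(\zeta_0,\infty)$.
\end{proof}

The first law follows by differentiating (\ref{mass}) at fixed $z$. Equations
(\ref{ST}) and (\ref{mu}) give $\p M/\p S=T$. Inserting $x_+=W/(z-\zeta)$ in (\ref{pot})
gives
\begin{align*}
(z-\zeta)\Omega_1&=\ell_1+\frac{\rho_e\chi_1\ell_1}z
+\ell_2\Big(\frac\kappa\zeta-\frac{N(e)}z\Big),\\
(z-\zeta)\Phi_i&=e_i(\zeta+e_j^2+e_k^2)-\frac{\rho_\ell q_ie_i}z
+e_je_k\Big(\frac\kappa\zeta-\frac{\ell_1\ell_2}z\Big).
\end{align*}
By (\ref{FG}), the right-hand sides are half the derivatives of $\cG(z)+\cF(\zeta)$ with
respect to $\ell_1$ and $e_i$. The same holds for $\Omega_2$. Since $M$ depends on $Q$
only through its eigenvalues,
\begin{equation}
dM=T\,dS+\Omega_1\,dJ_1+\Omega_2\,dJ_2+\tr(\Phi\circ dQ).
\end{equation}

The BPS bound is just as direct. Let
\[
Z_e(w)=\prod_i(e_i+\mathrm i\sqrt w),\quad
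Z_\ell(w)=(\ell_1+\mathrm i\sqrt w)(\ell_2+\mathrm i\sqrt w),\quad Z=Z_eZ_\ell .
\]
Then $|Z_e|^2=\Pi_e$ and $|Z_\ell|^2=\Pi_\ell$, while $(\operatorname{Re}Z-p)/w$ is linear
in $w$ with slope $\ell_1+\ell_2+\tr e$. Formula (\ref{mass}) becomes
\begin{multline}
\frac8\pi(z-\zeta)\,(M-J_1-J_2-\tr Q)\\
=\frac{2\big(|Z(z)|-\operatorname{Re}Z(z)\big)}z
+\frac{\big|Z_e(\zeta)+\overline{Z_\ell(\zeta)}\big|^2}\zeta\ \ge\ 0 .
\end{multline}
Thus $M_0\ge J_1+J_2+\tr Q$. The same is true after any even number of sign changes
among $\ell_1,\ell_2,e_1,e_2,e_3$. Equality at some $\zeta>0$ requires
$Z_e+\overline{Z_\ell}=0$, that is,
\[
\zeta=\tr e^\#-\ell_1-\ell_2,\qquad N(e)+\ell_1\ell_2=(1+\tr e)\,\zeta .
\]
These are the known entropy formula and charge constraint of supersymmetric black
holes \cite{KL,CP}. For $\ell_1=\ell_2$ they agree with the four-charge relations of
\cite{WZW}. Similarly, the three roots $\zeta$ of (\ref{key}) have product $-\kappa^2$,
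which extends the area product rules of \cite{CGP,WZW}.

\section{Conclusions}

The fields (\ref{sol}) describe nonextremal AdS$_5$ black holes with independent
rotations and arbitrary electric charges in all the theories (\ref{LJ}). They include
the four-charge, two-rotation case left open in \cite{WZW}. Because the parameters are
the conserved charges, the global questions reduce to the minimization (\ref{mass}).
It fixes the allowed range of masses and shows that $(M,J_1,J_2,Q)$ determine the black
hole. For the $U(1)^3$ theory I claim no new local geometry; the new results there are
the parametrization, the mass formula and the global statements.

Uniqueness has been proved only within the family (\ref{sol}). It says nothing about
other stationary solutions, such as those with a different horizon topology. Killing
spinors have not been examined, and theories whose cubic form is not a Jordan norm lie
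outside the construction. It would be interesting to know whether (\ref{mass}) is the
equality case of a Penrose inequality for biaxisymmetric initial data.

\section*{Appendix}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

This Appendix proves Lemma~1. Indices $a,b$ refer to the coordinates $\sigma^i$, and
$G$ is the corresponding block of the metric. A tilde denotes the adjugate, so that
$\ta=X\alpha^{-1}$, and $\alpha^i,\beta^i$ denote rows. Put
\[
s=\tr\gamma,\qquad d_i=(\ta+\tb)^i{}_i,\qquad n_i=H_id_i-X-Y .
\]
Expanding determinants, with $P=X+Y+\tr(\ta\beta+\tb\alpha)$, gives
\begin{gather}
X'+Y'=\sum_id_i,\qquad X''+Y''=2s,\qquad \sum_in_i=P-X-Y,\label{A1}\\
\Lambda\equiv\diag(\lambda_i/P)=\gamma^{-1}+\gamma(2\gamma-s)/P.\label{A2}
\end{gather}
By (\ref{par}), $G^{-1}=P^{-1/3}(\alpha^{-1}+\beta^{-1})\eta^{-1}$ and
$\sqrt{-g}=P^{1/3}/4|\cV|$. The field strengths are $\p_xA_i=-\beta^i/H_i^2$ and
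$\p_yA_i=\alpha^i/H_i^2$. Using self-adjointness, one finds
\begin{gather}
h_i^2F_i^{xa}=-4P^{-1/3}\Lambda_iH_i\,\ta^a{}_i,\qquad
h_i^2F_i^{ya}=4P^{-1/3}\Lambda_iH_i\,\tb^a{}_i,\nonumber\\
h_i^2F_i^2=8P^{-1/3}\Lambda_in_i/H_i .\label{A3}
\end{gather}

\emph{Scalar equations.} These state that $\Box\ln H_i-\frac12h_i^2F_i^2+4h_i$ does not
depend on $i$, where $\Box=4P^{-1/3}(\p_xX\p_x+\p_yY\p_y)$. By (\ref{A1})--(\ref{A3}),
this quantity is $4P^{-4/3}$ times
\[
H_jH_k(d_j+d_k)+(H_j+H_k-H_i)n_i+PH_i=sP-\sum_lH_ln_l .
\]
The last step uses $H_jd_j=n_j+X+Y$ and $n_i+X+Y=P-n_j-n_k$.

\emph{Maxwell equations.} The $x$ and $y$ components are trivial. The others read
\[
\p_\mu\big(\sqrt{-g}\,h_i^2F_i^{\mu a}\big)
=\varepsilon^{xy123}\,\frac{V^a}{(H_jH_k)^2},\qquad
V=\alpha^j\times\beta^k-\beta^j\times\alpha^k .
\]
The $i$th columns of the adjugates are $\ta_i=\alpha^j\times\alpha^k$ and
$\tb_i=\beta^j\times\beta^k$. Since $\p_x\alpha^j=\p_y\beta^j=(\alpha^j+\beta^j)/H_j$,
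\[
\p_y\tb_i-\p_x\ta_i=\Big(\frac1{H_j}+\frac1{H_k}\Big)(\tb_i-\ta_i)
+\Big(\frac1{H_j}-\frac1{H_k}\Big)V .
\]
By (\ref{A3}), the divergence is therefore
\[
\frac{\lambda_i}{|\cV|}\Big[\p_y\frac{\tb_i}{H_jH_k}-\p_x\frac{\ta_i}{H_jH_k}\Big]
=\frac{\lambda_i(q_k-q_j)}{|\cV|}\,\frac V{(H_jH_k)^2}.
\]
This is the required value, because $\lambda_i(q_k-q_j)=\cV$.

\emph{Einstein equations.} These are $\cE_{\mu\nu}=0$, where
\begin{multline*}
\cE_{\mu\nu}=R_{\mu\nu}-\sum_i\Big[\tfrac12\p_\mu\ln h_i\,\p_\nu\ln h_i\\
+\tfrac12h_i^2\big(F_{i\mu\rho}F_{i\nu}{}^\rho-\tfrac16g_{\mu\nu}F_i^2\big)
-\tfrac43h_ig_{\mu\nu}\Big].
\end{multline*}
The components $\cE_{xa}$ and $\cE_{ya}$ vanish, since the metric and the stress tensor
are invariant under $\sigma\to-\sigma$. For $m,n\in\{x,y\}$, the Ricci tensor is
\begin{gather*}
R^a{}_b=-2P^{-1/3}\big[\p_x(XG^{-1}\p_xG)+\p_y(YG^{-1}\p_yG)\big]^a{}_b,\\
R_{mn}=R^{(2)}_{mn}-\tfrac12\nabla_m\nabla_n\ln(XY)
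-\tfrac14\tr(G^{-1}\p_mG\,G^{-1}\p_nG).
\end{gather*}
With $c=\tr\gamma^{-1}$, equation (\ref{par}) gives
\[
G^{-1}\p_xG=\frac c3+\alpha^{-1}\gamma^{-1}\beta,\qquad
G^{-1}\p_yG=\frac c3+\beta^{-1}\gamma^{-1}\alpha .
\]

The gauge fields drop out of the trace $\cE^a{}_a$, which vanishes because $X''+Y''=2s$.
So it suffices to compute $\cE^a{}_b$ modulo multiples of the identity, written
$\simeq$. By (\ref{A2}) and (\ref{A3}), $-\frac12P^{4/3}\cE^a{}_b\simeq E^a{}_b$, where
\[
E=(\tr\alpha-\alpha)\tg\beta+(\tr\beta-\beta)\tg\alpha
+\ta(2\gamma-s)\beta+\tb(2\gamma-s)\alpha .
\]
Let $\Gamma=\tg-\ta-\tb$. The adjugate of $\alpha+\epsilon\beta$ is
$\ta+\epsilon\Gamma+\epsilon^2\tb$. Multiplying it by $\alpha+\epsilon\beta$ shows that
$\Gamma\alpha\simeq-\ta\beta$ and $\Gamma\beta\simeq-\tb\alpha$. Hence
$\tg\beta\simeq\ta\beta-\tb\alpha\simeq-\tg\alpha$. Also,
$\alpha\tg\beta=\beta\tg\alpha=X\beta+Y\alpha+\alpha\Gamma\beta$. Therefore
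\begin{align*}
\tfrac12E&\simeq\ta(\beta^2-\beta\tr\beta)+\tb(\alpha^2-\alpha\tr\alpha)-\alpha\Gamma\beta\\
&=\big(\ta\tb+\tb\ta-\ta\tr\tb-\tb\tr\ta\big)-\alpha\Gamma\beta ,
\end{align*}
by the Cayley--Hamilton formula $\tb=\beta^2-\beta\tr\beta+\tr\tb$. By the same formula,
the bracket is, modulo the identity, the term of order $\epsilon$ in the adjugate of
$\ta+\epsilon\tb$. Writing $\ta+\epsilon\tb=\beta^{-1}(X\beta+\epsilon Y\alpha)\alpha^{-1}$
shows that this term is $\alpha\Gamma\beta$. So $E\simeq0$ and $\cE_{ab}=0$.

Next put $\Theta=\tr\gamma^{-2}-c^2/3=\sum_i(\p_x\ln h_i)^2$. By (\ref{A2}),
$\tr(\Lambda\gamma^{-1})=\frac32\Theta$. One finds
\[
R_{xy}=\frac c{12}\Big(\frac{X'}X+\frac{Y'}Y\Big)
-\frac14\Big[\frac c3\Big(\frac{X'}X+\frac{Y'}Y\Big)+\Theta\Big]=-\frac\Theta4 .
\]
The scalars contribute $\Theta/2$ to the source and the gauge fields $-3\Theta/4$. Hence
$\cE_{xy}=0$.

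For the diagonal components, note that $\alpha^{-1}\gamma^{-1}\beta$ is conjugate to
$\alpha^{-1}-\gamma^{-1}$. Then $4X\cE_{xx}-4Y\cE_{yy}=\Psi(\alpha)-\Psi(\beta)$, where
\begin{align*}
\Psi(\alpha)={}&\Big[\frac{X'^2}X-2X''+\frac23cX'\Big]\\
&-\Big[\frac{X'^2}X-X''+\frac23cX'-2\tr(\ta\gamma^{-1})+X\Theta\Big]\\
&-2X\Theta-\big[2\tr(\Lambda\ta)-3X\Theta\big]\\
={}&-2\tr\alpha-\frac2P\tr\big[\ta\gamma(2\gamma-s)\big].
\end{align*}
The four terms come from the Hessian, the trace term, the scalars and the gauge fields,
in that order. Let $b_i$ be the diagonal entries of $\alpha-\beta$. The off-diagonal
entries of $\alpha$ and $\beta$ are opposite, so
$(\ta-\tb)^i{}_i=\frac12(H_jb_k+H_kb_j)$. This gives
$\tr[(\ta-\tb)\gamma(2\gamma-s)]=-P\sum_ib_i$, and so $\Psi(\alpha)=\Psi(\beta)$.

All that is left is $\cE_{mn}=u\,g_{mn}$ for some function $u$. Since the matter
equations hold, the Bianchi identity gives
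$\nabla^\mu\cE_{\mu n}=\frac12\p_n\cE^\mu{}_\mu$. This reduces to $u\,\p_n\ln(XY)=0$, and
hence $u=0$. \qed

\end{document}
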